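\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exap}{Example}[section]
\numberwithin{equation}{section}
\newenvironment{pf}{\par\noindent{\em Proof}.\ }{\hfill$\diamond$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Generalized It\^o Formulae and the Space-Time Functions\\ which Preserve Semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

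\begin{abstract}
A function $f(t,x)$ is shown to map every continuous semimartingale to a semimartingale if and only if it is locally a difference of two functions which are convex in $x$ and nondecreasing and right continuous in $t$. This holds in every dimension, with no prior assumption on $f$. In one dimension an It\^o formula is proved for the whole class, the correction term being an average of local times on random curves. We also construct a function, convex in $x$ and decreasing in $t$, which does not preserve semimartingales. This answers a question of Lowther.
\end{abstract}

\section{Introduction}

For functions of one real variable it is known exactly how far It\^o's formula extends within the class of semimartingales. The formula of Tanaka and Meyer applies to differences of convex functions, and \c{C}inlar, Jacod, Protter and Sharpe \cite{cjps} showed that no other function maps Brownian motion to a semimartingale. Time dependent functions with singular derivatives arise from free boundaries and from shocks in Hamilton-Jacobi equations. Elworthy, Truman and Zhao \cite{etz} treated them by a Lebesgue-Stieltjes integral of local time in two variables. They proved that $f(t,X_t)$ is a semimartingale for every continuous semimartingale $X$, and found its decomposition, when the left derivatives of $f$ are left continuous and locally bounded and $\nabla^-f$ has locally bounded variation both in $(t,x)$ and, at time zero, in $x$. Related formulae are due to Peskir \cite{peskir} and Wilson \cite{wilson}, and other sufficient conditions for the semimartingale property are in \cite{zitkovic} and \cite{rx}. A different line of work admits rougher functions by allowing a correction term of unbounded variation (\cite{by}, \cite{eisenbaum}, \cite{fz}, \cite{low1}). We shall be concerned only with corrections of bounded variation.

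Lowther \cite{low2} observed that $f(t,X_t)$ is a semimartingale whenever $f$ is convex in $x$ and right continuous and increasing in $t$. He asked whether ``increasing'' can be replaced by ``decreasing''. He showed that this is equivalent to asking whether every convex decreasing function on the unit square, Lipschitz in $x$, is a difference of convex increasing ones. In \cite{low3} he gave numerical evidence for a negative answer. To our knowledge the question has remained open.

In section 2 we determine all the functions on $[0,\infty)\times\R^d$ which preserve continuous semimartingales: locally they are the differences of convex increasing functions (Theorem \ref{main}). The new part is the necessity, for an arbitrary function. An equivalent condition is the finiteness of a variation of $f$ computed along discrete martingales, which takes the place of the two-dimensional variation of \cite{etz}. For $d=1$ we then prove the It\^o formula (\ref{ito}) for every function in the class. It requires neither a time derivative nor continuity in time. In particular, the variation condition in Theorem 2.1 of \cite{etz} is replaced by one which is necessary and sufficient (Corollary \ref{coretz}).

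In section 3 we answer Lowther's question in the negative (Theorem \ref{counter}). The counterexample is $C^1$ in $x$. The moduli of continuity of $f$ in $t$ and of $\nabla f$ in $x$ can be arbitrarily close to Lipschitz, whereas the answer is positive if either of them is Lipschitz. The construction uses approximate solutions of the Schr\"odinger equation whose second derivatives lie in a quadrant of the complex plane.

\section{The general semimartingale case}

Filtrations satisfy the usual conditions and semimartingales have c\`adl\`ag paths. For standard stochastic calculus we refer to \cite{protter}. We write $\nabla$ and $\Delta$ for derivatives in $x$, and a superscript minus on a derivative means that it is taken from the left.

A {\em box} is a set $Q=J\times B$, where $J\subset[0,\infty)$ is a bounded interval and $B\subset\R^d$ is an open ball. Let $\cC(Q)$ be the set of real functions on $Q$ which are convex in $x$, and nondecreasing and right continuous in $t$. Let $\cC$ be the corresponding set of functions on $[0,\infty)\times\R^d$. Its members are locally bounded. We say that $f\in\cD$ if for all $T,R>0$ there are $g,h\in\cC$ with
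\begin{equation}\label{dec}
f(t,x)=g(t,x)-h(t,x),\qquad 0\le t\le T,\ |x|\le R .
\end{equation}

A {\em walk} in $J\times B$ consists of deterministic times $t_0<\cdots<t_m$ in $J$, with $m\ge0$, and $B$-valued random variables
\[
\xi_0,\qquad \xi_k=\xi_{k-1}+\eps_ky_k\quad(1\le k\le m).
\]
Here $\xi_0$ is deterministic, the $\eps_k$ are independent fair signs, and $y_k$ is measurable for $\cG_{k-1}=\sigma(\eps_1,\dots,\eps_{k-1})$. Given any function $f$, put
\[
F_k=f(t_k,\xi_k),\qquad D_k=E[F_k-F_{k-1}\mid\cG_{k-1}],\qquad S=\sum_{k=1}^m|D_k| .
\]
The {\em mean variation} $V_f(Q)$ is the supremum of $ES$ over all walks in $Q$. We set
\[
\|f\|_Q=\sup_Q|f|+V_f(Q).
\]

We first check that membership of $\cD$ is a local property. For functions of $x$ alone this is due to Hartman \cite{hartman}.

\begin{prop}\label{patch}
Suppose that every point lies in a box $Q$, open in $[0,\infty)\times\R^d$, on which $f$ is a difference of two bounded members of $\cC(Q)$. Then $f\in\cD$, and $g,h$ in (\ref{dec}) can be taken Lipschitz in $x$, uniformly in $t$. In particular they can be so chosen for every $f\in\cD$.
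\end{prop}

\begin{pf}
Let $h\in\cC(J\times B)$ be bounded, let $J'\subset J$ be a compact interval and let $B'\subset B$ be a closed ball. By convexity the functions $h(t,\cdot)$ have a common Lipschitz constant $K$ on $B'$. With $\pi(t)$ the point of $J'$ nearest to $t$, put
\begin{equation}\label{ext}
\tilde h(t,x)=\inf_{y\in B'}\{h(\pi(t),y)+K|x-y|\}.
\end{equation}
This function equals $h$ on $J'\times B'$. It is convex and $K$-Lipschitz in $x$ and nondecreasing in $t$. It is right continuous in $t$ because the infimum over $y$ commutes with the infimum over later times. So $\tilde h\in\cC$.

Cover $[0,T+1]\times\{|x|\le R+1\}$ by the relative interiors of finitely many sets $J_i'\times B_i'$, each contained in a box on which $f=g_i-h_i$ as in the hypothesis. Let $h=\sum_i\tilde h_i$. On $J_i'\times B_i'$ we have $f+h=g_i+\sum_{j\ne i}\tilde h_j$. Convexity, monotonicity and right continuity are local properties, so $f+h$ is a bounded member of $\cC([0,T+1)\times\{|x|<R+1\})$. We obtain $g$ by extending $f+h$ from $[0,T]\times\{|x|\le R\}$ by (\ref{ext}).
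\end{pf}

The next result is a Jordan decomposition for the mean variation. Building a convex function from an extremum over martingales is Burkholder's method. Martingale criteria for differences of convex functions appear in \cite{kkv} and, for convex decreasing $f$, in \cite{low2}.

\begin{prop}\label{jordan}
Let $f$ be right continuous in $t$. Suppose that for every $(t_*,x_*)$ there is $r>0$ such that $\|f\|_Q<\infty$ for $Q=(t_*,t_*+r)\times B(x_*,r)$ and, if $t_*>0$, for $Q=(t_*-r,t_*)\times B(x_*,r)$. Then $f\in\cD$.
\end{prop}

\begin{pf}
Let $Q=(\alpha,\beta)\times B$ with $\|f\|_Q<\infty$. Let $U(t,x)$ be the supremum of $ES$ over the walks in $Q$ starting at $(t,x)$, so that $0\le U\le V_f(Q)$. For $\alpha<t<t'<\beta$ and $x\pm y\in B$ we claim that
\begin{equation}\label{bellman}
U(t,x)\ge\Big|\frac{f(t',x+y)+f(t',x-y)}2-f(t,x)\Big|+\frac{U(t',x+y)+U(t',x-y)}2 .
\end{equation}
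Take two walks starting at $(t',x+y)$ and $(t',x-y)$. Adding a time at which a walk makes a zero step does not decrease $ES$, by the triangle inequality, so we may assume that the two walks have the same times. Form a walk from $(t,x)$ which steps to $(t',x+\eps_1y)$ and then follows the appropriate one of them. Taking suprema gives (\ref{bellman}).

By (\ref{bellman}), each of the bounded functions $G_\pm=\frac12(-U\pm f)$ satisfies
\[
G_\pm(t,x)\le\tfrac12\{G_\pm(t',x+y)+G_\pm(t',x-y)\},\qquad t<t'.
\]
Taking $y=0$ shows that $G_\pm$ is nondecreasing in $t$. Its right limit $G_\pm(t+,x)$, defined for $\alpha\le t<\beta$, is nondecreasing and right continuous in $t$. Letting both times in the inequality decrease to the same value shows that $G_\pm(t+,\cdot)$ is midpoint convex. Being bounded, it is convex. As $f$ is right continuous,
\[
f(t,x)=G_+(t+,x)-G_-(t+,x)\quad\hbox{on }[\alpha,\beta)\times B .
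\]

Apply this on each side of $t_*$, or only on the right if $t_*=0$. After adding the same large constant to both functions on $[t_*,t_*+r)$, the two decompositions join into one which is nondecreasing across $t_*$. Proposition \ref{patch} now applies.
\end{pf}

Two lemmas will turn infinite mean variation into a failure of the semimartingale property.

\begin{lem}\label{prob}
Suppose that $|f|\le K$ on $Q$ and $V_f(Q)=\infty$. Then for every $\lambda>0$ there is a walk in $Q$ with
\[
P\Big(\sum_{k=1}^m\sgn(D_k)(F_k-F_{k-1})\ge\lambda\Big)\ge\frac1{16}.
\]
\end{lem}

\begin{pf}
Take a walk with $ES$ large. Let $\mu\ge ES$ be the largest of the finitely many values taken by the variables $R_k=E[\sum_{j>k}|D_j|\mid\cG_k]$. Condition on an initial string of signs at which this value is attained, and discard the steps already made. We obtain a walk with $ES=\mu$ and $R_k\le\mu$ for all $k$. Since $D_k$ is $\cG_{k-1}$-measurable,
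\[
ES^2\le2E\sum_k|D_k|R_{k-1}\le2\mu^2 .
\]
The Paley-Zygmund inequality gives $P(S\ge\mu/2)\ge1/8$.

The sum in the statement is $S+N$, where $N=\sum_k\sgn(D_k)(F_k-F_{k-1}-D_k)$ is a sum of martingale differences. We have
\[
EN^2\le E\sum_k(F_k-F_{k-1})^2=E(F_m^2-F_0^2)-2E\sum_kF_{k-1}D_k\le K^2+2K\mu .
\]
So $P(|N|\ge\mu/4)\le1/16$ if $\mu$ is large enough, and then $P(S+N\ge\mu/4)\ge1/16$.
\end{pf}

\begin{lem}\label{embed}
Let $I_1,I_2,\dots$ be disjoint compact time intervals. For each $n$ let $(t^n_k,\xi^n_k)_k$ be a walk with times in the interior of $I_n$ and values in $B(x_*,4^{-n})$. In the filtration $(\cF_t)$ of a real Brownian motion one can realize all these walks, with $\eps^n_k$ measurable at time $t^n_k$, together with a bounded continuous martingale $X$, so that the following holds. For each $n$ there is an event $G_n$, independent of the signs of the $n$th walk, such that $P(G_n)\ge1/4$ and $X_{t^n_k}=\xi^n_k$ on $G_n$ for all $k$.
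\end{lem}

\begin{pf}
Let $W$ be the Brownian motion. Fix $n$, write $I_n=[a,b]$ and drop the superscript $n$. Put
\[
\eps_0=\sgn(W_{t_0}-W_a),\qquad\eps_k=\sgn(W_{t_k}-W_{t_{k-1}})\quad(1\le k\le m).
\]
Let $A_n$ be an event of probability $2^{-n-1}$ determined by $W_b-W_{t_m}$, and define
\[
\eta_n=2^{n+1}1_{A_n}\big\{(\xi_m-x_*)1_{\{\eps_0=1\}}-(\xi_0-x_*)1_{\{\eps_0=-1\}}\big\}.
\]
Then $\eta_n$ depends only on the increments of $W$ in $I_n$, and $E\eta_n=0$, $|\eta_n|\le2^{1-n}$. The martingale
\[
X_t=x_*+E\Big[\sum_j\eta_j\;\Big|\;\cF_t\Big]
\]
is bounded, and it is continuous because the filtration is Brownian.

Let $G_n=\{\eps_0=1\}\setminus\bigcup_jA_j$. This event is independent of $(\eps_1,\dots,\eps_m)$ and has probability at least $1/4$. For $j\ne n$ the variable $E[\eta_j\mid\cF_{t_k}]$ is either $0$ or $\eta_j$, so it vanishes on $G_n$. Finally $E[\eta_n\mid\cF_{t_k}]=\xi_k-x_*$ on $\{\eps_0=1\}$.
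\end{pf}

\begin{thm}\label{main}
For an arbitrary function $f:[0,\infty)\times\R^d\to\R$ the following are equivalent.

(a) $f(t,X_t)$ is a semimartingale for every $\R^d$-valued semimartingale $X$.

(b) $f(t,X_t)$ is a semimartingale for every bounded continuous $\R^d$-valued martingale $X$ in the filtration of a real Brownian motion.

(c) $f$ is right continuous in $t$, and $\|f\|_Q<\infty$ for every box $Q$.

(d) $f\in\cD$.
\end{thm}

\begin{pf}
Clearly (a) implies (b), and (c) implies (d) by Proposition \ref{jordan}. If $g\in\cC$, then every walk has $D_k\ge0$ by Jensen's inequality. The sum $ES$ then telescopes, so $V_g(Q)\le2\sup_Q|g|$. Thus (d) implies (c).

Next we show that (d) implies (a), which is essentially Lowther's observation; compare also \cite{rx}. Let $g\in\cC$ be $K$-Lipschitz in $x$. Write $X=M+V$, with $M$ a local martingale starting at $0$ and $V$ of locally bounded variation, and put $|V|_t=|V_0|+\int_0^t|dV_s|$. For $s<t$,
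\[
g(t,X_t)+K|V|_t\ge g(s,M_t+V_s)+K|V|_s .
\]
If $M$ is a martingale and $|V|$ is bounded, Jensen's inequality shows that the c\`adl\`ag process $g(t,X_t)+K|V|_t$ is a submartingale. In general, choose stopping times $\sigma_n\le n$ increasing to infinity such that $M^{\sigma_n}$ is a martingale and $|X|,|V|\le n$ on $[0,\sigma_n)$. Stop $M$ at $\sigma_n$ and $V$ just before $\sigma_n$, taking $V=0$ on $\{\sigma_n=0\}$. By Proposition \ref{patch} with $T=R=n$, the process $f(t,X_t)$ agrees with a semimartingale on each $[0,\sigma_n)$. It is therefore a semimartingale (\cite{protter}, Theorem II.6).

It remains to prove that (b) implies (d). Constant martingales show that $f$ is right continuous in $t$. Suppose that $f\notin\cD$. By Proposition \ref{jordan} there are a point $(t_*,x_*)$ and a side, $J_r=(t_*,t_*+r)$ or $J_r=(t_*-r,t_*)$, such that $\|f\|_{Q_r}=\infty$ for all small $r$, where $Q_r=J_r\times B(x_*,r)$. There are two cases:

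(1) $f$ is unbounded on every $Q_r$;

(2) for all small $r$, $f$ is bounded on $Q_r$ and $V_f(Q_r)=\infty$.

\noindent
We choose recursively a small $r_n\le4^{-n}$ and a walk in $Q_{r_n}$. In case (1) the walk is a single point at which $|f|\ge n$. In case (2) it is given by Lemma \ref{prob} with $\lambda=n$. Its times lie in the interior of a compact interval $I_n\subset J_{r_n}$, and we take $r_{n+1}$ so small that $J_{r_{n+1}}$ misses $I_1,\dots,I_n$.

Let $X$ be given by Lemma \ref{embed}, and put $Z_t=f(t,X_t)$ and $T=t_*+1$. In case (1), $\sup_{t\le T}|Z_t|\ge n$ on $G_n$ for every $n$, which is impossible for a c\`adl\`ag process. In case (2), the simple predictable processes $H^n=\sum_k\sgn(D^n_k)1_{(t^n_{k-1},t^n_k]}$ satisfy $|H^n|\le1$ and
\[
P\Big(\int_0^TH^n_s\,dZ_s\ge n\Big)\ge\frac14\cdot\frac1{16}.
\]
For a semimartingale such integrals are bounded in probability. Both cases contradict (b).
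\end{pf}

From now on $d=1$. We recall two classical results. The first is Tanaka's formula (\cite{protter}, section IV.7). For a real semimartingale $Z$,
\begin{equation}\label{tanaka}
Z_t^+=Z_0^++\int_0^t1_{\{Z_{s-}>0\}}\,dZ_s+\cL_t(Z),
\end{equation}
where $\cL(Z)$ is the nondecreasing process
\[
\cL_t(Z)=L^Z_t(0)+\sum_{0<s\le t}\big(Z_s^-1_{\{Z_{s-}>0\}}+Z_s^+1_{\{Z_{s-}\le0\}}\big).
\]
Thus $\cL(Z)$ is the local time at zero plus the overshoots of the jumps across zero. We normalize local time as in \cite{etz}, so that for a continuous semimartingale $X$
\[
L_t(a)=L^X_t(a)=\lim_{\delta\downarrow0}\frac1{2\delta}\int_0^t1_{[a,a+\delta)}(X_s)\,d\langle X\rangle_s .
\]
The second is Kellerer's theorem \cite{kellerer}. Let $\mu_t$, $t\ge0$, be probability measures on $\R$ with finite first moments and a common mean, such that $\int|x-y|\mu_t(dy)$ is nondecreasing in $t$ for each $x$. Then there is a martingale with marginal laws $\mu_t$. If $\mu_t$ is weakly right continuous, the right continuous regularization of this martingale has the same marginals.

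\begin{thm}\label{formula}
Let $f\in\cD$ and $T,R>0$. There are a constant $c>0$ and bounded c\`adl\`ag martingales $Y^1,Y^2$, on an auxiliary space $(\Omega',\cF',(\cF'_t),P')$, such that
\begin{equation}\label{rep}
f(t,x)=c\,E'\big[(x-Y^1_t)^+-(x-Y^2_t)^+\big],\qquad0\le t\le T,\ |x|\le R .
\end{equation}
Let $X$ be any continuous semimartingale and $\tau_R=\inf\{t:|X_t|\ge R\}$. For every representation (\ref{rep}), almost surely for all $t<T\wedge\tau_R$,
\begin{equation}\label{ito}
f(t,X_t)=f(0,X_0)+\int_0^t\nabla^-f(s,X_s)\,dX_s+c\,E'\cL_t(X-Y^1)-c\,E'\cL_t(X-Y^2).
\end{equation}
Here $X-Y^i$ is a semimartingale on the product space, and each $E'\cL_t(X-Y^i)$ is a finite nondecreasing process.
\end{thm}

\begin{pf}
Take $g,h$ in (\ref{dec}) to be $K$-Lipschitz in $x$, and fix $a>K$. Choose $b$ so that $g+b$ and $h+b$ are at least $a|x|$ on $[0,T]\times[-R,R]$. The function
\[
\hat g(t,x)=\max\{g(t\wedge T,x)+b,\ a|x|\}
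\]
belongs to $\cC$. It equals $g+b$ on $[0,T]\times[-R,R]$, and it equals $a|x|$ outside a bounded interval independent of $t$. Hence $\mu_t=\Delta\hat g(t,\cdot)/2a$ is a probability measure of mean zero carried by a fixed compact interval, and
\[
\hat g(t,x)=a\int|x-y|\,\mu_t(dy)=2a\int(x-y)^+\mu_t(dy)-ax .
\]
Since $\hat g$ is nondecreasing and right continuous in $t$, Kellerer's theorem gives a bounded c\`adl\`ag martingale $Y^1$ with marginals $\mu_t$. Construct $Y^2$ from $h$ in the same way, independently of $Y^1$. Subtraction gives (\ref{rep}) with $c=2a$.

By linearity it now suffices to prove the formula for $G(t,x)=E'(x-Y_t)^+$, with $Y$ a bounded c\`adl\`ag martingale. By localization we may assume that $X$, its quadratic variation and the total variation of its drift are bounded. The martingale part of $X$ and the process $Y$ remain martingales in the product filtration. For every bounded $H$ which is predictable for $(\cF_t\otimes\cF'_t)$,
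\begin{equation}\label{fubini}
E'\int_0^tH_s\,dX_s=\int_0^tE'H_s\,dX_s,\qquad E'\int_0^tH_s\,dY_s=0\qquad\hbox{a.s.}
\end{equation}
Indeed, these identities are immediate for $H=1_{A\times A'}1_{(u,v]}$ with $A\in\cF_u$ and $A'\in\cF'_u$. All the terms converge in $L^2$ under bounded pointwise convergence of $H$, so the monotone class theorem gives (\ref{fubini}).

Apply (\ref{tanaka}) to $Z=X-Y$. The variable $\cL_t(X-Y)$ is integrable, since the other terms are. Take $E'$ and use (\ref{fubini}) with $H_s=1_{\{X_s>Y_{s-}\}}$. This gives
\[
G(t,X_t)=G(0,X_0)+\int_0^t\gamma(s,X_s)\,dX_s+E'\cL_t(X-Y),\qquad\gamma(s,x)=P'(Y_{s-}<x).
\]
Outside a countable deterministic set of times we have $Y_{s-}=Y_s$ a.s., and then $\gamma(s,\cdot)=\nabla^-G(s,\cdot)$. As $X$ is continuous, this set does not contribute to the integral. So the formula holds for each $t$, and by right continuity for all $t$ simultaneously.
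\end{pf}

We now return to the setting of Theorem 2.1 of \cite{etz}. Its conditions (i)--(iii) say that $f$ is absolutely continuous in each variable, and that $\partial^-_tf$ (for $t>0$) and $\nabla^-f$ exist everywhere and are jointly left continuous and locally bounded. Its condition (iv) says that $\nabla^-f$ has locally bounded variation in $(t,x)$ and $\nabla^-f(0,\cdot)$ has locally bounded variation. With $\rho$ a smooth probability density supported in $[0,2]$, let
\[
f_n(t,x)=\iint\rho(u)\rho(z)f(|t-u/n|,x-z/n)\,du\,dz .
\]

\begin{cor}\label{coretz}
Assume (i)--(iii). For every continuous semimartingale $X$,
\begin{equation}\label{etzform}
f(t,X_t)=f(0,X_0)+\int_0^t\partial_s^-f(s,X_s)\,ds+\int_0^t\nabla^-f(s,X_s)\,dX_s+\Lambda_t,
\end{equation}
where $\Lambda$ is a continuous process given by the limit in probability
\[
\Lambda_t=\lim_{n\to\infty}\Big\{\int_\R L_t(x)\,{\rm d}_x\nabla f_n(t,x)-\int_\R\int_0^tL_s(x)\,{\rm d}_{s,x}\nabla f_n(s,x)\Big\}.
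\]
The process $\Lambda$ has locally bounded variation for every such $X$ if and only if $f\in\cD$.
\end{cor}

\begin{pf}
The first assertion is the part of the proof in \cite{etz} which does not use (iv). By the occupation times formula and integration by parts, the expression in braces is $\frac12\int_0^t\Delta f_n(s,X_s)\,d\langle X\rangle_s$. The other terms of It\^o's formula for $f_n$ converge to those of (\ref{etzform}), by left continuity and dominated convergence. If $\Lambda$ always has locally bounded variation, then $f\in\cD$ by Theorem \ref{main}. The converse follows on comparing (\ref{etzform}) with (\ref{ito}).
\end{pf}

\begin{rmk}\rm
(1) If $f$ does not depend on $t$, the martingales $Y^i$ can be taken constant in time, and (\ref{ito}) is Meyer's formula. In general the fixed levels are replaced by martingale curves. These are not unique, and we allow them to jump even when $f$ is continuous.

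(2) Suppose that (iv) also holds, and let $\nu$ be the signed measure ${\rm d}_{s,x}\nabla^-f$. For $t\le T$,
\[
|{\rm d}_x\nabla^-f(t,x)|\le|{\rm d}_x\nabla^-f(0,x)|+|\nu|([0,T]\times dx).
\]
If $\psi$ is a convex function with the right hand side as its second derivative, we can take $h=Ct+\psi(x)$ in (\ref{dec}). Thus the functions in Theorem 2.1 of \cite{etz} lie in the special part of $\cD$ where $h$ can be chosen with separated variables. For them $\Lambda$ is identified in \cite{etz} as the expression in braces with $\nabla^-f$ in place of $\nabla f_n$.
\end{rmk}

\begin{exap}\rm
Let $f$ be locally Lipschitz, and locally semiconcave in $x$ uniformly in $t$, as is typical of viscosity solutions of Hamilton-Jacobi equations. Locally
\[
f=C(x^2+t)-\{C(x^2+t)-f\}
\]
is a decomposition of the required kind for large $C$. So (\ref{ito}) holds with no condition on the number or regularity of the shock curves. Condition (iv) fails already for $f=-|x-t|$.

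For an example with no time derivative, let $a\ge0$ be any nondecreasing right continuous function. Then $f(t,x)=\max\{|x|,a(t)\}$ belongs to $\cC$. It equals $E'|x-Y_t|$ for a martingale $Y$ such that $Y_t$ takes the values $\pm a(t)$ with equal probabilities.
\end{exap}

\begin{exap}\rm
Condition (iv) cannot simply be replaced by a uniform bound on the variation of $\nabla^-f(t,\cdot)$. Let $(x_n)$ be dense in $[0,1]$, let $t_n=2^{-n}$ and $\delta_n=t_n/4$, and take $\varphi\in C_c^\infty((-1,1)^2)$ with $\beta=\int|\Delta\varphi(0,x)|\,dx>0$. The terms of
\[
f(t,x)=\sum_{n\ge1}\delta_n\,\varphi\Big(\frac{t-t_n}{\delta_n},\frac{x-x_n}{\delta_n}\Big)
\]
have disjoint time supports. So $f$ satisfies (i)--(iii), and $\nabla f(t,\cdot)$ has uniformly bounded variation. Suppose that (\ref{dec}) holds with $T=R=2$. The measures $\Delta(g+h)(t_n,\cdot)$ dominate $|\Delta f(t_n,\cdot)|$ and converge vaguely to $\Delta(g+h)(0,\cdot)$. This locally finite measure then gives mass at least $\beta$ to every nondegenerate closed subinterval of $[0,1]$, which is impossible. Hence $f\notin\cD$.
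\end{exap}

\section{The case of convex functions decreasing in time}

To show that a function is not in $\cD$ we test its time derivative against the second space derivatives of convex increasing functions. This kind of test, and the integration by parts behind it, come from Lowther's discussion of the problem \cite{low2}. For $h\in\cC$, the distribution $\partial_th$ is a nonnegative measure on $(0,\infty)\times\R$.

\begin{lem}\label{dual}
Let $h\in\cC$, let $Q$ be an open box with closure in $(0,\infty)\times\R$, and let $0\le\chi\in C_c^\infty(Q)$. There is a constant $C$ such that, for every smooth $q\in\cC$,
\[
\int\chi\,\Delta q\;d(\partial_th)\le C\sup_Q(|q|+|\nabla q|).
\]
\end{lem}

\begin{pf}
Suppose first that $h$ is smooth. Then
\[
\partial_th\,\Delta q+\Delta h\,\partial_tq=\nabla(\partial_th\,\nabla q+\nabla h\,\partial_tq)-\partial_t(\nabla h\,\nabla q),
\]
and both terms on the left are nonnegative. Hence
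\[
\iint\chi\,\partial_th\,\Delta q\le\iint\partial_t\chi\,\nabla h\,\nabla q-\iint\nabla\chi\,(\partial_th\,\nabla q+\nabla h\,\partial_tq).
\]
Write $Q=J\times B$. By monotonicity $\iint_Q|\partial_th|\le2|B|\sup_Q|h|$, and likewise for $q$. The bound follows, with $C$ depending only on $\chi$, $Q$ and $\sup_Q(|h|+|\nabla h|)$. For general $h$ apply this to its mollifications. On $Q$ they are convex in $x$ and nondecreasing in $t$, and they and their space derivatives are uniformly bounded. Since $\chi\Delta q$ is a test function, we may pass to the limit.
\end{pf}

We therefore look for a convex decreasing $p$ and a convex increasing $q$, of moderate size, for which $-\partial_tp\,\Delta q$ has a large integral. Put $u=p+iq$. The four sign conditions on $p$ and $q$ hold if both $\Delta u$ and $-i\partial_tu$ take values in the quadrant
\[
\Gamma=\{z\in\mathbb C:\re z>0,\ \im z>0\}.
\]
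We shall make these two functions nearly equal, and nearly distributed as an analytic martingale in $\Gamma$, in the sense of \cite{edgar}. The passage from a martingale to a function by means of widely separated frequencies is a familiar device; see Bourgain \cite{bourgain}.

Let $\theta_1,\theta_2,\dots$ be independent uniform angles. Define $r(a+ib)=ab/(a+b)$ on $\Gamma$, and
\begin{equation}\label{mart}
Z_0=1+i,\qquad Z_j=Z_{j-1}+r(Z_{j-1})e^{i\theta_j}.
\end{equation}
Since $\frac12\min(a,b)\le r(a+ib)<\min(a,b)$, each $Z_m$ is a smooth periodic function of $(\theta_1,\dots,\theta_m)$ whose range is a compact subset of $\Gamma$.

\begin{lem}\label{quadrant}
$\sup_mE(\im Z_m)^2=\infty$.
\end{lem}

\begin{pf}
As $Ee^{i\theta_j}=Ee^{2i\theta_j}=0$, both $Z_m$ and $Z_m^2$ are martingales. So $EZ_m^2=2i$, and the real part of this identity gives $E(\im Z_m)^2=\frac12E|Z_m|^2$. If these numbers were bounded, $Z_m$ would converge a.s.\ and in $L^2$ to a limit $Z_\infty$ with $EZ_\infty^2=2i$. But then $r(Z_m)=|Z_{m+1}-Z_m|\to0$, so $Z_\infty$ lies on one of the coordinate axes and $Z_\infty^2$ is real. This is a contradiction.
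\end{pf}

\begin{lem}\label{block}
For every $K>0$ there is a constant $C$ with the following property. For all sufficiently large integers $N$ there is a smooth $w:\R^2\to\mathbb C$, with period $2\pi/N$ in each variable, such that
\begin{equation}\label{size}
|w|+|\nabla w|\le C/N,\qquad|\partial_tw|+|\Delta w|\le C,
\end{equation}
and such that the functions
\[
p=\tfrac12x^2-t+\re w,\qquad q=\tfrac12x^2+t+\im w
\]
have $\Delta p$, $-\partial_tp$, $\Delta q$ and $\partial_tq$ all positive, with the mean of $-\partial_tp\,\Delta q$ over a period square at least $K$.
\end{lem}

\begin{pf}
By Lemma \ref{quadrant}, fix $m$ with $E(\im Z_m)^2>K$. The implied constants below depend only on $m$. Put
\[
\Theta_j(t,x)=N^jx-N^{2j}t,\qquad A_j(t,x)=r\big(Z_{j-1}(\Theta_1,\dots,\Theta_{j-1})\big),
\]
and $\Theta=(\Theta_1,\dots,\Theta_m)$. By the chain rule,
\[
A_j=O(1),\qquad\nabla A_j=O(N^{j-1}),\qquad|\Delta A_j|+|\partial_tA_j|=O(N^{2j-2}).
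\]
Define
\[
w=-\sum_{j=1}^mN^{-2j}A_je^{i\Theta_j}.
\]
This function has the stated periods, and $|w|+|\nabla w|=O(1/N)$. Moreover
\begin{align*}
\Delta w&=\sum_{j=1}^m\big(A_j-2iN^{-j}\nabla A_j-N^{-2j}\Delta A_j\big)e^{i\Theta_j},\\
-i\partial_tw&=\sum_{j=1}^m\big(A_j+iN^{-2j}\partial_tA_j\big)e^{i\Theta_j}.
\end{align*}
By (\ref{mart}), both sums equal $Z_m(\Theta)-(1+i)+O(1/N)$. This proves (\ref{size}). Since $p+iq=(1+i)(\frac12x^2+it)+w$, it also gives, uniformly in $(t,x)$,
\[
\Delta p+i\Delta q=Z_m(\Theta)+O(1/N),\qquad\partial_tq-i\partial_tp=Z_m(\Theta)+O(1/N).
\]
The range of $Z_m$ is a compact subset of $\Gamma$, so the four derivatives have the required signs for large $N$. Also
\[
-\partial_tp\,\Delta q=(\im Z_m(\Theta))^2+O(1/N).
\]

Finally, for any continuous function $\Phi$ on the $m$-torus, the mean of $\Phi(\Theta(t,x))$ over a period square tends to $E\Phi(\theta_1,\dots,\theta_m)$ as $N\to\infty$. By uniform approximation it is enough to check this for $\Phi=\exp(i\sum_jl_j\theta_j)$ with $l\in\mathbb Z^m\setminus\{0\}$. In that case the mean vanishes as soon as $\sum_jl_jN^j\ne0$, which holds for all large $N$. Taking $\Phi=(\im Z_m)^2$ completes the proof.
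\end{pf}

\begin{thm}\label{counter}
Let $\kappa:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\kappa(\delta)/\delta\to\infty$ as $\delta\downarrow0$. There is a function
\[
f(t,x)=\tfrac12x^2-t+\phi(t,x),
\]
with $\phi$ and $\nabla\phi$ continuous on $\R^2$ and $2\pi$-periodic in each variable, such that

(a) $f$ is convex in $x$ and decreasing in $t$;

(b) $|\phi(t+\delta,x)-\phi(t,x)|\le\kappa(\delta)$ and $|\nabla\phi(t,x+\delta)-\nabla\phi(t,x)|\le\kappa(\delta)$ for all $t,x$ and $\delta>0$;

(c) $f$ does not agree with a member of $\cD$ on any nonempty open subset of $(0,\infty)\times\R$.

\noindent
In particular there is a bounded continuous martingale $X$ for which $f(t,X_t)$ is not a semimartingale.
\end{thm}

\begin{pf}
For $n\ge1$ let $C_n$ be the constant of Lemma \ref{block} for $K=4^n$. Choose $\delta_n>0$ such that $C_n\delta\le\kappa(\delta)$ for $\delta\le\delta_n$. Then take $N_n\ge\max(n,C_n)$ so large that the lemma applies and $2C_n/N_n\le\kappa(\delta_n)$. Thus
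\begin{equation}\label{modulus}
C_n\min(\delta,2/N_n)\le\kappa(\delta)\quad\hbox{for all }\delta>0 .
\end{equation}
Let $w_n,p_n,q_n$ be the resulting functions, and put
\[
f=\sum_{n\ge1}2^{-n}p_n,\qquad\phi=\sum_{n\ge1}2^{-n}\re w_n .
\]
As $|w_n|+|\nabla w_n|\le1$, the series for $\phi$ and $\nabla\phi$ converge uniformly. Property (a) holds because it holds for each $p_n$. Property (b) follows from (\ref{size}) and (\ref{modulus}).

Suppose that $f=g-h$ on an open box $Q$ with closure in $(0,\infty)\times\R$, where $g,h\in\cC$. On $Q$ the function
\[
h+2^{-n}p_n=g-\sum_{j\ne n}2^{-j}p_j
\]
is nondecreasing in $t$, so $\partial_th\ge-2^{-n}\partial_tp_n$ as measures. Take $0\le\chi\in C_c^\infty(Q)$ equal to $1$ on a smaller open box $Q'$. For large $n$, the period squares of $w_n$ contained in $Q'$ cover at least half of its area. Therefore
\[
\int\chi\,\Delta q_n\;d(\partial_th)\ge2^{-n}\iint_{Q'}(-\partial_tp_n)\,\Delta q_n\ge2^{n-1}|Q'| .
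\]
But $q_n\in\cC$, and $q_n$ and $\nabla q_n$ are bounded on $Q$ uniformly in $n$. By Lemma \ref{dual} the left hand side is bounded. This contradiction proves (c), and the last assertion follows from Theorem \ref{main}.
\end{pf}

\begin{rmk}\rm
(1) The condition on $\kappa$ cannot be relaxed to allow $\kappa(\delta)=C\delta$, even in only one of the two inequalities in (b). Let $f$ be continuous, convex in $x$ and decreasing in $t$. If $f$ is $C$-Lipschitz in $t$, then $f=(f+Ct)-Ct\in\cD$. If $\nabla f$ is $C$-Lipschitz in $x$, then $f=Cx^2-(Cx^2-f)\in\cD$.

(2) For the function of Theorem \ref{counter}, $f(T-t,x)$ belongs to $\cC$ for every $T$, and so preserves all semimartingales. Hence no condition which is invariant under time reversal can characterize the continuous functions preserving semimartingales. This applies in particular to conditions on the variation or the $p,q$-variation of $f$ and $\nabla f$.
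\end{rmk}

\end{document}
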